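# The Stable Rank Captures the Complexity of Estimating the Spectral Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the query complexity of estimating the largest adjacency eigenvalue $\lambda$ of a graph with $n$ vertices and $m$ edges. Using degree and neighbor queries, our algorithm returns a $(1\pm\varepsilon)$-approximation in expected time $O\big(\frac{n}{\varepsilon^2\lambda}\big)$. The time becomes $O\big(\frac{n\alpha}{\varepsilon^2\lambda^2}\big)$ given a bound $\alpha$ on the arboricity, and $O\big(\frac{m}{\varepsilon^2\lambda^2}\big)$ given $m$ and uniform edge samples. All three bounds are optimal up to constant factors, including the dependence on $\varepsilon$, until they reach the cost of reading the graph. No spectral gap is assumed.

Within the first bound we also find a succinct approximate top eigenvector. It can be written out in time $O(n/\varepsilon^2)$, however many edges the graph has.

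More generally, the top eigenvalue of any nonnegative symmetric matrix can be estimated from length-squared samples in time linear in its stable rank. The previous bound, which applies to arbitrary symmetric matrices, was quadratic.

## 1 Introduction

Let $G=(V,E)$ be a simple graph with $V=[n]$ and $m\ge1$ edges. Let $A$ be its adjacency matrix, and let $\lambda$ be the largest eigenvalue of $A$, called the *spectral radius* of $G$. We wish to estimate $\lambda$ while reading a small part of the graph. An algorithm may ask for the degree $d(v)$ of a vertex $v$, or for the $i$th neighbor of $v$. Following Eden, Ron and Rosenbaum [ERR19], we call this the *uniform vertex sampling model*.

The spectral radius is the exponential growth rate of the number of walks in $G$. It bounds the arboricity from above, and its eigenvector is a standard measure of centrality. It is not a sum of local contributions, as the numbers of edges, stars and cliques are. The usual way to estimate it is the power method, which makes many passes over the graph.

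Edge sampling gives a route to sublinear time. Eden and Rosenbaum [ER18] showed how to sample almost uniform edges, and [ERR19] reduced the cost to $\tilde O(n\alpha/m)$ per edge for graphs of arboricity at most $\alpha$. Bhattacharjee et al. [BDD+24] observed that such samples, together with pair queries, suffice to approximate eigenvalues. With the analysis of Swartworth and Woodruff [SW25], this gives a $(1\pm\varepsilon)$-approximation of $\lambda$ from $\tilde O\big((m/\varepsilon^2\lambda^2)^2\big)$ pair queries. For regular graphs and constant $\varepsilon$, that is sublinear only when the degree exceeds roughly $n^{1/3}$.

We show that the true complexity is the square root of this bound. We also find the complexity when edge samples are unavailable. Our algorithms simulate a branching process on the graph and observe whether it dies out.

### 1.1 Problem definition

We work more generally with a nonzero symmetric $n\times n$ matrix $A$ with nonnegative entries. Its largest eigenvalue $\lambda$ equals its spectral norm. Write
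$$d(u)=\sum_vA_{uv}^2,\qquad F=\|A\|_F^2=\sum_ud(u).$$
The ratio $F/\lambda^2$ is the *stable rank* of $A$. For a graph, $d(u)$ is the degree and $F=2m$.

**Definition 1.1.** An algorithm *$\varepsilon$-estimates* $\lambda$ if, with probability at least $2/3$, it outputs $\hat\lambda$ with $|\hat\lambda-\lambda|\le\varepsilon\lambda$. Here $\varepsilon\in(0,1)$ is part of the input.

**Definition 1.2.** An algorithm with *length-squared access* to $A$ is given $F$, and can do each of the following in one query:

- obtain $d(u)$ for a given $u$;
- draw an index $u$ with probability $d(u)/F$;
- given $u$, draw $v$ with probability $A_{uv}^2/d(u)$ and learn $A_{uv}$.

For a graph these are a degree query, an endpoint of a uniform edge, and a uniform neighbor.

Running times count queries, random draws and elementary real operations at unit cost. Poisson variables are generated one arrival at a time, so their generation can be interrupted when a budget is reached.

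### 1.2 Results

None of our algorithms needs a prior estimate of $\lambda$.

**Theorem 1.** In the uniform vertex sampling model, the spectral radius of any graph can be $\varepsilon$-estimated in expected time $O\big(\frac{n}{\varepsilon^2\lambda}\big)$. Given an upper bound $\alpha$ on the arboricity, it can be $\varepsilon$-estimated in expected time $O\big(\frac{n\alpha}{\varepsilon^2\lambda^2}\big)$.

**Theorem 2.** Given length-squared access to a nonnegative symmetric matrix $A$, its largest eigenvalue can be $\varepsilon$-estimated in expected time $O\big(\frac{\|A\|_F^2}{\varepsilon^2\lambda^2}\big)$. For a graph, given $m$ and uniform edge samples, this is $O\big(\frac{m}{\varepsilon^2\lambda^2}\big)$.

For the next result, identify a multiset $Z$ of vertices with its vector of multiplicities, and let $\operatorname{vol}(Z)=\sum_vd(v)Z_v$. Thus $(AZ)_u$ counts the neighbors of $u$ in $Z$.

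**Theorem 3.** In the uniform vertex sampling model, there is an algorithm with expected time $O\big(\frac{n}{\varepsilon^2\lambda}\big)$ that outputs a multiset $Z$ with the following property. With probability at least $2/3$, the vector $x=AZ$ is nonzero,
$$x^\top Ax\ge(1-\varepsilon)\lambda\|x\|^2,\qquad\text{and}\qquad\operatorname{vol}(Z)=O(n/\varepsilon^2).$$

Scanning the neighbors of $Z$ then produces all of $x$ in time $O(n/\varepsilon^2)$. One can also draw a vertex with probability exactly proportional to $x$ using one neighbor query: choose a member of $Z$ in proportion to its degree, and return a uniform neighbor of it.

A single construction shows that all three bounds in Theorems 1 and 2 are tight.

**Theorem 4.** Let $1\le a\le D\le n/6$ be integers, and let $20/\sqrt{aD}\le\varepsilon\le1/100$. There is a family of $n$-vertex graphs, all with the same number $m=\Theta(na)$ of edges, with arboricity at most $2a$ and $\lambda=\Theta(\sqrt{aD})$, on which $\varepsilon$-estimating $\lambda$ requires
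$$\Omega\Big(\frac{m}{\varepsilon^2\lambda^2}\Big)=\Omega\Big(\frac{na}{\varepsilon^2\lambda^2}\Big)$$
queries in expectation. This holds even if degree, neighbor and pair queries and uniform edge samples are all allowed. For $a=D$ the bound is $\Omega\big(\frac{n}{\varepsilon^2\lambda}\big)$.

At $\varepsilon=20/\sqrt{aD}$ the lower bound is already $\Omega(m)$. For smaller $\varepsilon$ it is therefore optimal to read the graph.

### 1.3 Discussion of the results

**The role of the arboricity.** With edge samples, the complexity is the stable rank divided by $\varepsilon^2$. Without them it is multiplied by $n\alpha/m$, the quantity that governs edge sampling in [ERR19]. The arboricity is at most $\lambda$, so with a tight $\alpha$ the second bound of Theorem 1 is never worse than the first. For planar graphs it is $O(n/\varepsilon^2\lambda^2)$.

**The absence of logarithmic factors.** The standard gap-free bound for the power method is $O(\varepsilon^{-1}\log n)$ passes over the graph. Even on bounded-degree graphs, Theorem 3 saves a factor of $\log n$ for constant $\varepsilon$.

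**Scope.** Our proofs use both symmetry and nonnegativity, and concern only the top eigenvalue. Theorem 2 also gives the top singular value of a nonnegative rectangular matrix $M$, provided we have length-squared access to both $M$ and $M^\top$. For this, apply it to $\left(\begin{smallmatrix}0&M\\M^\top&0\end{smallmatrix}\right)$.

### 1.4 An application to bounded-entry matrices

Suppose we can only query individual entries. For symmetric matrices with entries in $[-1,1]$, all eigenvalues can be estimated to within $\pm\delta n$ from $\tilde O(\delta^{-4})$ entries [SW25]. For the top eigenvalue of a nonnegative matrix we obtain a quadratic improvement.

**Corollary 1.** Let $A$ be symmetric with entries in $[0,1]$. Using only entry queries, $\lambda$ can be $\varepsilon$-estimated in expected time $O(n^2/\varepsilon^2\lambda^2)$. It can be estimated to within $\pm\delta n$, with probability at least $2/3$, in expected time $O(\delta^{-2})$.

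The last bound is optimal, since detecting an all-ones principal submatrix of order $3\delta n$ takes $\Omega(\delta^{-2})$ queries [BDD+24].

### 1.5 A high-level presentation of the algorithms and lower bound

#### 1.5.1 The algorithms

To compare $\lambda$ with a threshold $\theta$, we place particles, called *seeds*, on random vertices. Particles reproduce along edges, with a mean offspring matrix similar to $A/\theta$. If $\lambda\le(1-\varepsilon)\theta$, a seed has $O(1/\varepsilon)$ descendants in expectation. If $\lambda\ge(1+\varepsilon)\theta$, its family may be infinite. The complexity depends on how many seeds are needed to see an infinite family.

The main step is to bound this number under length-squared sampling. The offspring numbers can have very large variance, so we work with the nonlinear equation satisfied by the survival probabilities. From its solution we build an upper bound on the norm of $A$. That bound shows that if the average survival probability is small, then $\lambda$ cannot be much larger than $\theta$.

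**On the relation to [ERR19].** In a graph of bounded arboricity we need seeds distributed in proportion to degree. We take from [ERR19] the idea of producing them by a random walk from a uniform vertex. Our seeds need not be independent, so a walk of constant expected length may place several of them. We prove that the correlations cost at most a factor of $4$ in the survival probability.

**The eigenvector.** We choose $\theta$ slightly below $\lambda$ and process particles in random order. On the eigenspaces below $\theta$, the population then drifts towards zero. We stop when it is large enough for its component in the top eigenspaces to dominate the accumulated noise.

#### 1.5.2 The lower bound

We construct a graph with $\Theta(\lambda^2)$ edges whose degrees are fixed and whose spectral radius depends on the bias of hidden bits. Detecting a relative change of $\varepsilon$ requires $\Omega(\varepsilon^{-2})$ bits. We then hide one copy with a large spectral radius among $\Theta(m/\lambda^2)$ copies with a small one.

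### 1.6 Related work

The closest results on eigenvalue estimation are those of [BDD+24] and [SW25]. Using row-norm sampling, the latter estimates all eigenvalues of any symmetric matrix to within $\pm\delta\|A\|_F$ from $\delta^{-4}\operatorname{polylog}(n/\delta)$ entries. Menand, Waingarten and Woodruff [MWW26] give dimension-free algorithms in this setting. These results cover signed matrices and the whole spectrum. Theorem 2 treats the top eigenvalue of a nonnegative matrix, at cost $O(\delta^{-2})$ for the error $\delta\|A\|_F=\varepsilon\lambda$.

Eigenvectors of bounded-entry matrices are approximated with additive error in [MW26, BMR26]. High-accuracy Perron vectors can be computed in nearly linear time [AJSS19]. The spectral distribution of the normalized Laplacian can be approximated in time independent of $n$ [CKSV18], but this does not control individual eigenvalues.

For the arboricity $\alpha(G)$ itself, Eden, Mossel and Ron [EMR22] obtained an $O(\log^2n)$-approximation in time $\tilde O(n/\alpha(G))$. Dai, Ghaffari and Portmann [DGP25] improved the approximation factor to a constant.

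Estimating a Perron eigenvalue with branching particles is an old idea in computational physics. Bravyi [Bra15], building on work of Cerf and Martin and of Oliveira, analyzed such a process for stoquastic Hamiltonians. Poisson offspring, conjugation by a guiding vector, and deciding by population size all appear there. His analysis assumes a guiding vector that dominates the Perron vector pointwise up to a polynomial factor, and a starting point supplied by a prover.

The simpler of our two survival bounds, Lemma 2.3(i), is a finite case of a bound for bounded kernels due to Bollobás, Janson and Riordan [BJR07]. We include a proof. To our knowledge, the bound for length-squared sampling, Lemma 2.3(ii), is new.

### 1.7 Organization

Section 2 proves Theorems 1 and 2 and Corollary 1. Section 3 proves Theorem 3, and Section 4 proves Theorem 4.

## 2 The Algorithm

### 2.1 Two branching rules

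Fix $\theta>0$ and put $w_u=\sqrt{d(u)}$. Particles sit on indices and reproduce independently, according to one of two rules.

- **Rule U** (for entries in $[0,1]$). A particle at $u$ has $\operatorname{Poisson}(A_{uv}/\theta)$ children at $v$, independently for each $v$.
- **Rule W.** A particle at $u$ draws one index $v$ with probability $A_{uv}^2/d(u)$. It has $\operatorname{Poisson}\big(\frac{w_uw_v}{\theta A_{uv}}\big)$ children, all at $v$. If $d(u)=0$, it has no children.

In a graph, Rule U amounts to creating $\operatorname{Poisson}(d(u)/\theta)$ children at independent uniform neighbors of $u$. Both rules thus take constant time per particle processed or created.

Let $\rho_u$ be the probability that a particle at $u$ has infinitely many descendants. Define a monotone map $\Psi$ on $[0,1]^n$ by
$$\Psi_u(y)=1-e^{-(Ay)_u/\theta}\quad\text{(Rule U)},\qquad \Psi_u(y)=\sum_{v:A_{uv}>0}\frac{A_{uv}^2}{d(u)}\Big(1-e^{-w_uw_vy_v/(\theta A_{uv})}\Big)\quad\text{(Rule W)}.$$
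The probability that generation $t$ is nonempty is $\Psi^t(\mathbf 1)_u$. Hence $\rho=\lim_t\Psi^t(\mathbf 1)$ and $\rho=\Psi(\rho)$.

By the Perron–Frobenius theorem, $A$ has a unit eigenvector $f$ of eigenvalue $\lambda$ that is positive on one connected component $C$ of the support graph of $A$, and zero elsewhere.

**Lemma 2.1.** If $\lambda>\theta$, then under either rule $\rho_u>0$ for all $u\in C$.

*Proof.* Let $y=f$ under Rule U. Under Rule W, let $y_u=f_u/w_u$ on $C$ and $y_u=0$ elsewhere. In both cases $\Psi(\delta y)=\delta(\lambda/\theta)y+O(\delta^2)$ as $\delta\to0$. So for small $\delta>0$ we have $\delta y\le\mathbf 1$ and $\Psi(\delta y)\ge\delta y$. Monotonicity gives $\rho\ge\delta y$. ∎

We use the following form of the classical Schur test.

**Lemma 2.2.** Let $x$ be positive on $C$, and let $r_{uv}>0$ satisfy $r_{uv}r_{vu}=1$ whenever $A_{uv}>0$. If $\sum_{v}A_{uv}r_{uv}x_v\le c\,x_u$ for all $u\in C$, then $\lambda\le c$.

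*Proof.* For $u,v\in C$ with $A_{uv}>0$, the AM–GM inequality gives
$$2f_uf_v\le f_u^2\,\frac{r_{uv}x_v}{x_u}+f_v^2\,\frac{r_{vu}x_u}{x_v}.$$
Multiply by $A_{uv}$ and sum over $u,v$ to get $2\lambda\le2c$. ∎

**Lemma 2.3.** Suppose $\lambda>\theta$.

(i) Under Rule U, $\sum_u\rho_u\ge\lambda-\theta$.

(ii) Under Rule W, $\sum_ud(u)\rho_u\ge\theta(\lambda-\theta)$.

*Proof.* We use $1-e^{-z}\ge z/(1+z)$ for $z\ge0$.

(i) Let $S=\sum_u\rho_u$ and $z_u=(A\rho)_u/\theta$. The entries of $A$ are at most $1$, so $z_u\le S/\theta$. Since $\rho_u\ge z_u/(1+z_u)$,
$$(A\rho)_u=\theta z_u\le\theta(1+z_u)\rho_u\le(\theta+S)\rho_u.$$
Lemmas 2.1 and 2.2, with $r\equiv1$, give $\lambda\le\theta+S$.

(ii) Let $x_u=w_u\rho_u$ and $S=\sum_ud(u)\rho_u=\sum_uw_ux_u$. For $A_{uv}>0$ put
$$z_{uv}=\frac{w_ux_v}{\theta A_{uv}}.$$
Fix $u\in C$. All sums below range over $v$ with $A_{uv}>0$. The equation $\rho=\Psi(\rho)$ gives
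$$\theta x_u=\frac{\theta}{w_u}\sum_vA_{uv}^2\big(1-e^{-z_{uv}}\big)\ge\sum_v\frac{A_{uv}x_v}{1+z_{uv}}.\tag{1}$$
For the reversed pairs we have
$$\sum_vA_{uv}z_{vu}x_v=\frac{x_u}{\theta}\sum_vw_vx_v\le\frac S\theta\,x_u.\tag{2}$$
Set $r_{uv}=\frac{1+z_{vu}}{1+z_{uv}}$. Then $r_{uv}r_{vu}=1$ and $r_{uv}\le\frac1{1+z_{uv}}+z_{vu}$. Adding (1) and (2) yields
$$\sum_vA_{uv}r_{uv}x_v\le\Big(\theta+\frac S\theta\Big)x_u.$$
Lemmas 2.1 and 2.2 now give $\lambda\le\theta+S/\theta$. ∎

**Lemma 2.4.** Suppose $\lambda<\theta$. Under Rule U, place a seed at a uniform index. Under Rule W, place it at $u$ with probability $d(u)/F$. In both cases its expected number of proper descendants is at most $\lambda/(\theta-\lambda)$.

*Proof.* Under Rule U, generation $t$ has expected size $\mathbf 1^\top A^t\mathbf 1/(n\theta^t)$. Under Rule W, a particle at $u$ has $A_{uv}w_v/(\theta w_u)$ children at $v$ in expectation, so generation $t$ has expected size $w^\top A^tw/(F\theta^t)$. Since $\|\mathbf 1\|^2=n$ and $\|w\|^2=F$, both quantities are at most $(\lambda/\theta)^t$. Sum over $t\ge1$. ∎

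### 2.2 Choosing the seeds

**Definition 2.5.** A *trial* consists of a random multiset of seeds and their descendants under one of the rules. It has *scale* $s(\theta)$ if the following hold for every $\theta>0$.

- **(T1)** The seeds are generated in constant expected time.
- **(T2)** If $\lambda<\theta$, the expected number of non-seed particles is at most $\frac{\lambda}{\theta-\lambda}$.
- **(T3)** If $\lambda>\theta$, the trial has infinitely many particles with probability at least $\frac{\lambda-\theta}{\theta\,s(\theta)}$.

By Lemmas 2.3 and 2.4, one uniform seed under Rule U is a trial of scale $n/\theta$. One length-squared seed under Rule W is a trial of scale $F/\theta^2$. Our third trial needs no edge samples.

> **Seed-by-walk**$(G,\alpha)$
>
> 1. Choose a uniform vertex $v$.
> 2. Let $p_v=d(v)/(d(v)+2\alpha)$. With probability $p_v$, place a seed at $v$.
> 3. Independently, with probability $p_v$, replace $v$ by a uniform neighbor of $v$ and go to Step 2. Otherwise stop.

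**Lemma 2.6.** If $G$ has arboricity at most $\alpha$, then Seed-by-walk followed by Rule W is a trial of scale $8n\alpha/\theta^2$.

*Proof.* Let $h_v=d(v)+2\alpha$. The expected numbers of visits satisfy
$$\nu_v=\frac1n+\sum_{u\sim v}\frac{\nu_u}{h_u}.$$
This system has a unique solution, because the walk stops with positive probability at every vertex. Substitution shows that $\nu_v=h_v/(2\alpha n)$. Since $m\le\alpha n$, the walk makes at most two visits in expectation, proving (T1).

The expected number of seeds at $v$ is $d(v)/(2\alpha n)\le d(v)/F$. Hence (T2) follows from Lemma 2.4 by linearity of expectation.

For (T3), let $\phi_v$ be the probability that the walk started at $v$ places a seed with an infinite family. Put $g_v=(A\phi)_v/h_v\le1$. Conditioning on the first visit gives
$$\phi_v=p_v\rho_v+(1-p_v\rho_v)g_v.$$
In particular $\phi_v\ge g_v$, and
$$\gamma_v:=h_v\phi_v-(A\phi)_v=d(v)\rho_v(1-g_v)\ge d(v)\rho_v(1-\phi_v)\ge0.\tag{3}$$
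Let $\Gamma=\sum_v\gamma_v=2\alpha\sum_v\phi_v$.

Partition the edges into at most $\alpha$ forests and orient each tree towards a root. Every out-degree is then at most $\alpha$, so
$$\phi^\top A\phi=\sum_{u\to v}2\phi_u\phi_v\le\sum_{u\to v}\Big(2\phi_u^2+\frac{\phi_v^2}2\Big)\le\sum_v\Big(2\alpha+\frac{d(v)}2\Big)\phi_v^2.$$
Since $\phi_v\le1$, it follows that
$$\Gamma\ge\sum_v\phi_v\gamma_v=\sum_vh_v\phi_v^2-\phi^\top A\phi\ge\frac12\sum_vd(v)\phi_v^2.\tag{4}$$

Write $S=\sum_vd(v)\rho_v$. Summing (3), and then using $\rho_v\phi_v\le(\rho_v+\phi_v^2)/2$ and (4), we obtain
$$S\le\Gamma+\sum_vd(v)\rho_v\phi_v\le2\Gamma+\frac S2.$$
Thus $\Gamma\ge S/4$. By Lemma 2.3(ii), the trial is infinite with probability
$$\frac1n\sum_v\phi_v=\frac{\Gamma}{2\alpha n}\ge\frac{\theta(\lambda-\theta)}{8\alpha n}.\qquad∎$$

### 2.3 Algorithm description

Fix one of the three trials. Its scale is $\Lambda/\theta$ with $\Lambda=n$, or $(\Lambda/\theta)^2$ with $\Lambda=\sqrt F$ or $\Lambda=\sqrt{8n\alpha}$. In each case $\Lambda$ is known and $\Lambda\ge\lambda$.

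> **Test**$(\theta,\eta)$
>
> 1. Generate the seeds of $R=\lceil s(\theta)/\eta\rceil$ independent trials.
> 2. Generate their descendants one at a time. As soon as the number of non-seed particles exceeds $R/\eta$, return LARGE.
> 3. If all families end before this happens, return SMALL.

**Lemma 2.7.** For $\eta\in(0,1)$, Test runs in expected time $O((1+s(\theta))/\eta^2)$. Moreover,
$$\Pr[\text{LARGE}]\le\frac{\eta\lambda}{\theta-\lambda}\quad\text{if }\lambda<\theta,\qquad\Pr[\text{SMALL}]\le\exp\Big(-\frac{\lambda-\theta}{\eta\theta}\Big)\le\frac{\eta\theta}{\lambda-\theta}\quad\text{if }\lambda>\theta.$$

*Proof.* The time bound follows from (T1) and the budget in Step 2. The first probability bound follows from (T2) and Markov's inequality. For the second, SMALL requires all $R$ trials to be finite, and we apply (T3). ∎

> **Estimate**$(\varepsilon)$
>
> 1. For $\theta=\Lambda,\Lambda/2,\Lambda/4,\dots$, run Test$(\theta,1/100)$. Let $\theta^*$ be the first threshold for which it returns LARGE.
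> 2. Set $I=[\theta^*/2,\,4\theta^*]$. While $\ell:=|I|/\theta^*$ exceeds $\varepsilon/2$:
>    - Run Test at the midpoint of $I$ with $\eta=10^{-4}\sqrt{\varepsilon\ell}$.
>    - On LARGE, discard the lowest quarter of $I$. On SMALL, discard the highest quarter.
> 3. Return the midpoint of $I$.

**Lemma 2.8.** With probability at least $0.96$, we have $\lambda/4<\theta^*<2\lambda$ and the output is within $\varepsilon\theta^*/4\le\varepsilon\lambda$ of $\lambda$. Furthermore, $\mathbf E[(\lambda/\theta^*)^2]=O(1)$, and the expected running time is $O(s(\lambda)/\varepsilon^2)$.

*Proof.* In Step 1, a threshold $\theta\ge2\lambda$ yields LARGE with probability at most $2\lambda/(100\theta)$. These probabilities sum to at most $0.02$. The first threshold that is at most $\lambda/2$ exceeds $\lambda/4$, and it yields SMALL with probability at most $e^{-100}$. Outside these events $\lambda/4<\theta^*<2\lambda$, so the initial interval contains $\lambda$.

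An iteration of Step 2 discards $\lambda$ only if Test errs at a threshold whose distance from $\lambda$ is at least $\ell\theta^*/4$. By Lemma 2.7 this has probability at most
$$\frac{\eta\cdot4\theta^*}{\ell\theta^*/4}=16\cdot10^{-4}\sqrt{\varepsilon/\ell}.$$
The values of $\ell$ shrink by a factor of $3/4$ and exceed $\varepsilon/2$, so these probabilities sum to less than $0.017$. The final interval has length at most $\varepsilon\theta^*/2$. This proves the first statement.

For $i\ge1$, the event $\theta^*\le\lambda/2^{i+1}$ requires the answer SMALL at the first threshold that is at most $\lambda/2^i$. This has probability at most $\exp(-100(2^i-1))$. Hence $\mathbf E[(\lambda/\theta^*)^2]=O(1)$ and $\mathbf E[s(\theta^*)]=O(s(\lambda))$.

The scales in Step 1 start at $1$ and grow geometrically, so that step has expected cost $O(\mathbf E[s(\theta^*)])$. Given $\theta^*$, Step 2 has expected cost
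$$O(s(\theta^*))\sum_\ell\frac1{\varepsilon\ell}=O\big(s(\theta^*)/\varepsilon^2\big).\qquad∎$$

*Proof of Theorems 1 and 2.* Apply Lemma 2.8 to the trials of scales $n/\theta$, $8n\alpha/\theta^2$ and $F/\theta^2$. ∎

*Proof of Corollary 1.* Implement Rule U at $u$ by drawing $\operatorname{Poisson}(n/\theta)$ uniform indices $v$ and creating a child at each with probability $A_{uv}$. All thresholds are at most $4n$, so this costs $O(n/\theta)$ per particle in expectation. Test then costs $O((n/\theta)^2/\eta^2)$, and the proof of Lemma 2.8 gives the first bound.

For additive error, output $0$ if Step 1 is about to use a threshold below $\delta n/4$. Otherwise run Step 2 with $\varepsilon=\delta n/\theta^*\le4$; the analysis of that step is unchanged. On the success event, in the first case $\lambda<4\theta^*<\delta n$, and in the second the error is at most $\delta n/4$. Each step has expected cost $O(\delta^{-2})$. ∎

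## 3 Finding an Approximate Top Eigenvector

We prove Theorem 3 with $4\varepsilon$ in place of $\varepsilon$, for $\varepsilon\le1/10$. The algorithm keeps a multiset $Z$ of all particles created and a multiset $Q$ of those not yet processed.

> **Top-vector**$(G,\varepsilon)$
>
> 1. Let $\hat\lambda=\text{Estimate}(\varepsilon/4)$, using the trial of scale $n/\theta$. Set $\theta=(1-3\varepsilon/2)\hat\lambda$, $\kappa=4/(\varepsilon\theta)$ and $B=6000n/\varepsilon^2$.
> 2. Draw $\operatorname{Poisson}(\kappa n)$ uniform vertices and discard the isolated ones. Call the result $Z_0$, and set $Z=Q=Z_0$.
> 3. While $Q\ne\emptyset$ and $\operatorname{vol}(Z)<B$: remove a uniformly random particle from $Q$, and add its children under Rule U to both $Q$ and $Z$.
> 4. Return $Z$.

Let $\tau$ be the number of iterations of Step 3, and let $u_k$ be the location of the particle processed in iteration $k$. Every processed particle belonged to $Z$ before the last iteration. Therefore
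$$\tau\le\sum_{k\le\tau}d(u_k)<B.\tag{5}$$
In particular, $\tau$ is a bounded stopping time.

If Step 1 succeeds, then
$$(1-2\varepsilon)\lambda\le\theta\le(1-\varepsilon)\lambda,\qquad\text{and so}\qquad\lambda/\theta\le5/4.\tag{6}$$
We fix such a $\theta$ in the next two lemmas.

Let $c_k$ be the vector of children created in iteration $k$. Given the past and $u_k$, its coordinates are independent Poisson variables with mean vector $Ae_{u_k}/\theta$, where $e_u$ is a standard basis vector. Define
$$\xi_k=c_k-Ae_{u_k}/\theta,\qquad\mu_k=\frac1\theta\sum_{v\sim u_k}d(v).$$
Since $\|Ae_v\|^2=d(v)$, both $\operatorname{vol}(c_k)$ and $\|A\xi_k\|^2$ have conditional expectation $\mu_k$.

**Lemma 3.1.** $\mathbf E\sum_{k\le\tau}\mu_k\le4B$.

*Proof.* Since $\lambda\ge2m/n$, we have $\mu_k\le2m/\theta\le2n$. The conditional variance of $\operatorname{vol}(c_k)$ is $\sum_{v\sim u_k}d(v)^2/\theta\le n\mu_k$. Its conditional second moment is thus at most $3n\mu_k$.

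The inequality $\min\{y,2n\}\ge y-y^2/(8n)$ now shows that $\min\{\operatorname{vol}(c_k),2n\}$ has conditional expectation at least $\mu_k/2$. By the stopping rule, these truncated volumes sum to at most $B+2n\le2B$. Taking expectations proves the lemma. ∎

Let $P$ be the orthogonal projection onto the eigenspaces of $A$ with eigenvalues at most $(1-3\varepsilon)\lambda$. For the output $Z$, put $x=AZ$ and $r=(I-A/\theta)Px$.

**Lemma 3.2.** $\mathbf E\|r\|^2\le100B$.

*Proof.* Let $Q_k$ be the multiset $Q$ after $k$ iterations, and let $q_k=PAQ_k$. The processed particles form $Z-Q_\tau$, so
$$Z=Z_0+\frac A\theta(Z-Q_\tau)+\sum_{k\le\tau}\xi_k.$$
Multiplying by $PA$ and rearranging gives
$$r=PAZ_0-\frac A\theta q_\tau+PA\sum_{k\le\tau}\xi_k.\tag{7}$$
We bound the three terms separately.

The coordinates of $Z_0$ at non-isolated vertices are independent $\operatorname{Poisson}(\kappa)$ variables, and $\kappa\lambda\le5/\varepsilon$. Hence
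$$\mathbf E\|AZ_0\|^2=\kappa^2\|A\mathbf 1\|^2+2m\kappa\le(\kappa^2\lambda^2+\kappa\lambda)n\le B.$$

The $\xi_k$ are martingale differences, so Lemma 3.1 gives
$$\mathbf E\Big\|A\sum_{k\le\tau}\xi_k\Big\|^2=\mathbf E\sum_{k\le\tau}\mu_k\le4B.$$

For the middle term, write
$$\Delta_k=q_k-q_{k-1}=(A/\theta-I)PAe_{u_k}+PA\xi_k.$$
The processed particle is uniform in $Q_{k-1}$. Given the first $k-1$ iterations, the expectation of $\langle q_{k-1},\Delta_k\rangle$ is therefore
$$\frac{\langle q_{k-1},(A/\theta-I)q_{k-1}\rangle}{|Q_{k-1}|}.$$
This is at most $0$, because all eigenvalues of $A$ on the range of $P$ are below $\theta$.

Also $\|A/\theta-I\|^2\le(9/4)^2\le6$. Given the past and $u_k$, the expectation of $\|\Delta_k\|^2$ is thus at most $6d(u_k)+\mu_k$. Summing the increments of $\|q_k\|^2$, and using (5) and Lemma 3.1,
$$\mathbf E\|q_\tau\|^2\le B+6B+4B=11B.$$
By (7), $\mathbf E\|r\|^2\le3\big(B+\tfrac{25}{16}\cdot11B+4B\big)\le100B$. ∎

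*Proof of Theorem 3.* For any value of $\theta$, the expected number of particles is at most $\kappa n+B/\theta=O(n/\varepsilon^2\theta)$, by (5). Since $\hat\lambda\ge\theta^*/2$, Lemma 2.8 gives $\mathbf E[1/\theta]=O(1/\lambda)$. This proves the time bound.

With probability at least $0.96$, (6) holds. Condition on such a $\theta$, and consider three events.

- **$\operatorname{vol}(Z)\ge B$.** Imagine all family trees generated in advance. By Lemma 2.3(i), the number of seeds with infinite families is Poisson with mean at least $\kappa(\lambda-\theta)\ge4$. If there is such a seed, then $Q$ never empties. So this event fails with probability at most $e^{-4}$.
- **$\operatorname{vol}(Z)\le100B$.** By Lemma 3.1, $\mathbf E\operatorname{vol}(Z)\le2m\kappa+4B\le5B$. So this event fails with probability at most $0.05$.
- **$\|r\|^2\le2000B$.** By Lemma 3.2, this event fails with probability at most $0.05$.

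Together with (6), all three hold with probability greater than $2/3$. Assume that they do. Since $\mathbf 1^\top x=\operatorname{vol}(Z)\ge B$, the Cauchy–Schwarz inequality gives
$$\|x\|^2\ge B^2/n=6000B/\varepsilon^2.$$

Let $x_i$ and $r_i$ denote coordinates in an orthonormal eigenbasis of $A$, with eigenvalues $\lambda_i$. Then
$$\lambda\|x\|^2-x^\top Ax=\sum_i(\lambda-\lambda_i)x_i^2.$$
Indices with $\lambda_i>(1-3\varepsilon)\lambda$ contribute at most $3\varepsilon\lambda\|x\|^2$.

For the other indices, $x_i=\theta r_i/(\theta-\lambda_i)$. By (6), they satisfy $\theta-\lambda_i\ge\varepsilon\lambda$ and $\lambda-\lambda_i\le3(\theta-\lambda_i)$. Their total contribution is at most
$$\frac{3\theta^2}{\varepsilon\lambda}\|r\|^2\le\frac{6000\lambda B}{\varepsilon}\le\varepsilon\lambda\|x\|^2.$$
Hence $x^\top Ax\ge(1-4\varepsilon)\lambda\|x\|^2$. ∎

## 4 The Lower Bound

Fix $a,D,n,\varepsilon$ as in Theorem 4, and put $L=\sqrt{aD}$.

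### 4.1 The construction

For $b\in\{0,1\}^{a\times D}$ we define a bipartite graph $H(b)$, called a *block*. Its vertices are $x_{i,s}$ and $y_{j,s}$ for $i\in[a]$, $j\in[D]$ and $s\in\{0,1,2\}$. Each pair $(i,j)$ contributes four edges:
$$x_{i,0}\,y_{j,2},\qquad x_{i,2}\,y_{j,0},\qquad x_{i,0}\,y_{j,b_{ij}},\qquad x_{i,1}\,y_{j,1-b_{ij}}.$$

The degrees do not depend on $b$. They are at most $2D$ on the $x$-side and at most $2a$ on the $y$-side. Assigning the edges at each $y$-vertex to different classes partitions the block into $2a$ star forests.

The block contains $K_{a,D}$, so its spectral radius $\lambda(b)$ is at least $L$. The degree bounds give $\lambda(b)\le\sqrt{2a\cdot2D}=2L$.

Our family consists of all disjoint unions of $N=\lfloor n/6D\rfloor$ blocks, padded with isolated vertices. Each such graph has $m=4NL^2=\Theta(na)$ edges and arboricity at most $2a$. Its spectral radius is the largest spectral radius of a block, so $N=\Theta(m/\lambda^2)$.

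Order each adjacency list by the pair $(i,j)$, placing the edge that depends on $b_{ij}$ last within each pair. Then every degree, neighbor or pair query can be answered by reading at most one bit. The same holds for a uniform edge sample.

Let $\pi_p$ be the distribution of $b$ with independent $\operatorname{Bernoulli}(p)$ bits, and let $g(p)=\mathbf E_{\pi_p}\lambda(b)$. Put $p_0=10^{-4}$.

**Claim 4.1.** There are $p,p'\in[p_0,1-p_0]$ with $|p-p'|\le200\varepsilon$ and $g(p)-g(p')\ge14\varepsilon L$.

*Proof.* For $b\equiv0$ and $b\equiv1$, the biadjacency matrix is the tensor product of the $a\times D$ all-ones matrix with, respectively,
$$\begin{pmatrix}1&0&1\\0&1&0\\1&0&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&1&1\\1&0&0\\1&0&0\end{pmatrix}.$$
Thus $g(0)=\frac{1+\sqrt5}2L$ and $g(1)=\sqrt2L$.

Flipping $h$ bits changes the adjacency matrix by $\sqrt{8h}$ in Frobenius norm. By Jensen's inequality, $|g(p_0)-g(0)|$ and $|g(1-p_0)-g(1)|$ are both at most $\sqrt{8p_0}\,L$. Therefore $g(p_0)-g(1-p_0)\ge0.14L$.

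Divide $[p_0,1-p_0]$ into $\lfloor1/(100\varepsilon)\rfloor$ equal intervals. Each has length at most $200\varepsilon$, and $g$ drops by at least $14\varepsilon L$ across one of them. ∎

The next claim is the standard Efron–Stein argument for a top eigenvalue [BLM13].

**Claim 4.2.** For every $p$, $\Pr_{\pi_p}\big[|\lambda(b)-g(p)|>\varepsilon L\big]\le0.01$.

*Proof.* Let $b^{ij}$ be $b$ with bit $(i,j)$ resampled. The Efron–Stein inequality states that
$$\operatorname{Var}\lambda(b)\le\sum_{i,j}\mathbf E\big[(\lambda(b)-\lambda(b^{ij}))_+^2\big].$$
Let $f\ge0$ be a unit top eigenvector of $H(b)$, and let $uv$ and $u'v'$ be the two edges of $H(b)$ that depend on $b_{ij}$. Using $f$ as a test vector for $H(b^{ij})$ gives
$$(\lambda(b)-\lambda(b^{ij}))_+^2\le(2f_uf_v+2f_{u'}f_{v'})^2\le8\big(f_u^2f_v^2+f_{u'}^2f_{v'}^2\big).$$
The sum of $f_u^2f_v^2$ over all edges is at most $1/2$, so the variance is at most $4$. Since $\varepsilon L\ge20$, Chebyshev's inequality proves the claim. ∎

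### 4.2 Completing the analysis

It remains to apply the usual embedding argument for an OR of independent instances.

*Proof of Theorem 4.* Take $p,p'$ from Claim 4.1. Let $\pi^+$ be $\pi_p$ conditioned on $\lambda(b)\ge g(p)-\varepsilon L$. Let $\pi^-$ be $\pi_{p'}$ conditioned on $\lambda(b)\le g(p')+\varepsilon L$. By Claim 4.2, each conditioning changes the distribution by at most $0.01$ in total variation distance.

Suppose an algorithm $\varepsilon$-estimates $\lambda$ using at most $T$ expected queries on every graph in the family. Draw all $N$ blocks independently from $\pi^-$. For some position $i^*$, the expected number of bits read from block $i^*$ is at most $T/N$.

We define a distinguisher with query access to a single array $b$. It places $H(b)$ at position $i^*$, draws the other blocks from $\pi^-$, and simulates the algorithm. It accepts if the simulation attempts to read more than $q=100T/N$ bits of $b$, or if the output exceeds $(g(p)+g(p'))/2$.

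A correct estimate has error at most $2\varepsilon L$. If $b\sim\pi^+$, the distinguisher therefore accepts with probability at least $2/3$. If $b\sim\pi^-$, it accepts with probability at most $1/3+0.01$, by Markov's inequality. It follows that its acceptance probabilities under $\pi_p$ and $\pi_{p'}$ differ by more than $0.3$.

The distinguisher reads at most $q$ bits. By the chain rule, the relative entropy between its transcripts under these two product distributions is at most
$$q\cdot\frac{(p-p')^2}{p_0(1-p_0)}=O(q\varepsilon^2).$$
Pinsker's inequality forces $q=\Omega(\varepsilon^{-2})$. Hence
$$T=\Omega(N/\varepsilon^2)=\Omega\Big(\frac{m}{\varepsilon^2\lambda^2}\Big).\qquad∎$$
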